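\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inv}{\mathcal{I}}

\title{A Short Worst-Case to Average-Case Reduction\\ for Matrix Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zamir recently proved that, over any finite field, an algorithm that inverts an $\eps$ fraction of invertible matrices in time $T$ can be used to multiply arbitrary $n\times n$ matrices in time $\widetilde O(T(2n)/\eps)$. That proof amplifies the inverter, builds an average-case multiplier from it using Schur complements, and then self-corrects the multiplier.

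We give a simpler proof of the full theorem. If $A^2=I$, then three iterations of $X\mapsto(A-X)^{-1}$ send $X$ to $AXA$. We run these iterations with the given inverter, adding random low-rank noise to each query until it is answered correctly, and remove the noise at the end by an explicit formula. The analysis consists of one matrix identity, one variance bound, and union bounds. It treats all finite fields alike.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Multiplying matrices and inverting them have the same worst-case running-time exponent~\cite{Str69,BH74}. The textbook reduction from multiplication to inversion, however, queries a block-triangular matrix. It is of no use when the inverter is only known to work on random inputs.

For multiplication over finite fields, random inputs have long been known to be as hard as arbitrary ones. Blum, Luby, and Rubinfeld~\cite{BLR93} showed this for algorithms with small error, and Asadi, Golovnev, Gur, and Shinkar~\cite{AGGS22} extended it to algorithms that succeed with small probability. For inversion, Vaikuntanathan and Zamir~\cite{VZ26} gave a reduction under cryptographic assumptions, and Zamir~\cite{Zam26} then found an unconditional one. Our purpose is to simplify the proof of this last result.

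\subsection{Worst-case multiplication from a weak inverter}

We prove the main theorem of~\cite{Zam26} (Theorem~1.1 there) in the following form.

\begin{theorem}[Zamir]\label{thm:main}
Let $\F_q$ be any finite field, let $\eps>0$, and let $m=2n$. Assume that a randomized algorithm $\Inv$ runs in time $T(m)\ge m^2$ on $m\times m$ matrices, and that
\[
\Pr_{Y\sim\GL_m(\F_q)}\bigl[\Inv(Y)=Y^{-1}\bigr]\ge\eps.
\]
Then the product of any $B,C\in\F_q^{n\times n}$ can be computed with probability at least $0.9$ in time
\[
O\Bigl(\frac1\eps\Bigl(T(2n)+n^2\log\frac2\eps\Bigr)\Bigr),
\]
and with high probability in time $\widetilde O(T(2n)/\eps)$.
\end{theorem}

Field operations and sampling a uniform field element have unit cost, and $\widetilde O$ hides factors polylogarithmic in $n$ and $1/\eps$. All constants are absolute, so $q$ and $\eps$ may depend on $n$. We call the inverter in a single dimension, and therefore do not need the assumption of~\cite{Zam26} that $T$ is non-decreasing.

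\subsection{Comparison with earlier work}

The only earlier proof of Theorem~\ref{thm:main} that we know is Zamir's, which composes three reductions. The first raises the success probability of the inverter to $1-10^{-6}$, using low-rank perturbations and the Woodbury formula. The second multiplies \emph{random} matrices by means of two complementary Schur complements. It needs a distributional analysis of three kinds of queries, and a lower bound on the probability that a random $R$ and $I-R$ are both invertible, with a separate argument over $\F_2$. Its invertibility conditions are shown to hold with probability at least $1/512$, so it has its own repetition and verification stage. The third reduction is the self-correction of~\cite{BLR93} for matrix products.

We avoid most of this by never insisting on the inverse of a prescribed matrix. When the inverter succeeds on a perturbed query, we simply continue with its answer. There is then no Woodbury step. There is also no simultaneous-invertibility lemma, since it does not matter whether the unperturbed queries are invertible. The price is that later queries are not uniform, and a short union bound shows that this is harmless. The Schur complements are replaced by three repetitions of one step, which is analyzed once.

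The ingredient we keep from~\cite{Zam26} is the search for a successful query among random low-rank perturbations, together with its Fourier analysis. We reprove the required estimate as Lemma~\ref{lem:bad}; the spectrum behind it goes back to Delsarte~\cite{Del78}. Random low-rank shifts were used earlier in~\cite{AGGS22}. Couteau, Melissaris, and Sajith~\cite{CMS26} use essentially the same estimate to amplify solvers for linear systems, and in their reduction for multiplication they subtract the effect of low-rank updates from the answer. We also use Freivalds' test~\cite{Fre79} and the two-query self-correction of linear maps~\cite{BLR93}.

The algebra comes from what is known as Hua's identity (see~\cite{Art57}),
\[
aba=a-\bigl(a^{-1}+(b^{-1}-a)^{-1}\bigr)^{-1}.
\]
Obtaining products from reciprocals by such a formula is a classical trick in integer arithmetic~\cite[Chapter~8]{AHU74}. Our contribution is a perturbed form of the identity (Lemma~\ref{lem:identity}), and the observation that it can be run directly on a weak inverter.

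\subsection{Organization}

Section~\ref{sec:reduction} contains the whole proof and does not rely on any of the works above. Section~\ref{sec:discussion} records two questions that the argument leaves open.

\section{A direct reduction for matrix inversion}\label{sec:reduction}

The map $x\mapsto1/(1-x)$ has order three. More generally, if $A^2=I$, then three iterations of $X\mapsto(A-X)^{-1}$ give $AXA$ whenever the inverses exist. This is Hua's identity with $a=A$ and $b=A-X$. We turn it into the following algorithmic statement.

\begin{proposition}\label{prop:conjugate}
Under the hypothesis of Theorem~\ref{thm:main}, there is an algorithm with the following guarantee. For every $A\in\F_q^{m\times m}$ with $A^2=I$, given $A$ and a uniform $X_0\in\F_q^{m\times m}$, it outputs $AX_0A$ with probability at least $0.97$ over $X_0$ and its own coins. Its running time is $O\bigl(\eps^{-1}(T(m)+m^2\log(2/\eps))\bigr)$.
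\end{proposition}

Section~\ref{subsec:identity} computes the effect of perturbing the three inversions. Section~\ref{subsec:search} finds perturbations on which $\Inv$ succeeds and proves the proposition. Section~\ref{subsec:finish} deduces the theorem from the linearity of $X\mapsto AXA$.

\subsection{Three perturbed inversions}\label{subsec:identity}

\begin{lemma}\label{lem:identity}
Let $A,X_0,L_1,L_2,L_3\in\F_q^{m\times m}$ with $A^2=I$. For $i=1,2,3$, put
\[
Y_i=A-X_{i-1}+L_i,\qquad X_i=Y_i^{-1},
\]
assuming that these inverses exist. Then
\begin{equation}\label{eq:identity}
AX_0A=X_3+A(L_1A+Y_1L_2)-AY_1(L_2A+Y_2L_3)X_3.
\end{equation}
\end{lemma}

\begin{proof}
For $i=1,2$, write $E_i=L_iA+Y_iL_{i+1}$. Using $Y_iX_i=I$ and then $A^2=I$,
\[
Y_iY_{i+1}=Y_iA-I+Y_iL_{i+1}=E_i-X_{i-1}A.
\]
Applying this for $i=1$ and for $i=2$, we get
\[
E_1-X_0A=Y_1Y_2=Y_1(Y_2Y_3)X_3=Y_1(E_2-X_1A)X_3=Y_1E_2X_3-AX_3.
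\]
Multiply on the left by $A$ and rearrange.
\end{proof}

Every term on the right of~\eqref{eq:identity} other than $X_3$ has the form $PL_iQ$, where $P$ and $Q$ are products of at most three known matrices. If $L_i=UV^\top$ with $U,V\in\F_q^{m\times r}$, we can evaluate this term as $(PU)(V^\top Q)$, applying the factors of $P$ and $Q$ one at a time. The right-hand side of~\eqref{eq:identity} then costs $O(m^2r)$ operations.

\subsection{Finding the perturbations}\label{subsec:search}

Set
\[
s=\lceil40/\eps\rceil\ge40,\qquad r=\lceil3\log_2s\rceil,\qquad\text{so that}\quad 2^{-r}\le s^{-3}.
\]
A \emph{perturbation} is a matrix $L=UV^\top$, where $U,V\in\F_q^{m\times r}$ are independent and uniform. For $Y\in\F_q^{m\times m}$, let $f(Y)$ be the probability that $\Inv(Y)$ is an inverse of $Y$. In particular, $f$ vanishes on singular matrices. Call a matrix $M\in\F_q^{m\times m}$ \emph{bad} if
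\[
g(M):=\E_L[f(M+L)]<\eps/8.
\]

\begin{lemma}\label{lem:bad}
At most an $s^{-4}$ fraction of all $m\times m$ matrices are bad.
\end{lemma}

\begin{proof}
A uniform matrix is invertible with probability $\prod_{j=1}^m(1-q^{-j})\ge\frac12\bigl(1-\sum_{j\ge2}2^{-j}\bigr)=\frac14$. Hence $\E[g]=\E[f]\ge\eps/4$.

The characters of the additive group $\F_q^{m\times m}$ are $\chi_H(M)=\psi\bigl(\sum_{j,k}H_{jk}M_{jk}\bigr)$, where $\psi$ is a fixed nontrivial additive character of $\F_q$. For $H\ne0$ and independent uniform vectors $u,v$, averaging first over $u$ gives
\[
\E[\chi_H(uv^\top)]=\E[\psi(u^\top Hv)]=\Pr[Hv=0]\le1/2.
\]
Since $L$ is a sum of $r$ independent copies of $uv^\top$, we have $0\le\E[\chi_H(L)]\le2^{-r}\le s^{-3}$. As $\widehat g(H)=\widehat f(H)\,\E[\chi_H(L)]$, Parseval's identity yields $\Var(g)\le s^{-6}\,\E[f^2]\le s^{-6}$. By Chebyshev's inequality, the fraction of bad matrices is at most $(8/\eps)^2s^{-6}\le s^{-4}$.
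\end{proof}

\paragraph{The algorithm.}
Given $A$ and $X_0$, perform rounds $i=1,2,3$. Round $i$ consists of up to $s$ independent trials. A trial samples a perturbation $L$, sets $Y=A-X_{i-1}+L$, and computes $Z=\Inv(Y)$, stopping $\Inv$ after time $T(m)$. It then tests whether $Y(ZW)=W$ for a fresh uniform $W\in\F_q^{m\times r}$. The first trial that passes defines $(L_i,Y_i,X_i)=(L,Y,Z)$ and ends the round. If no trial passes, abort. After the third round, output the right-hand side of~\eqref{eq:identity}.

\begin{proof}[Proof of Proposition~\ref{prop:conjugate}]
The running time is $O(s(T(m)+m^2r))$, as required.

A trial with $YZ=I$ always passes. A trial with $YZ\ne I$ passes only if all $r$ columns of $W$ lie in the proper subspace $\ker(YZ-I)$, which has probability at most $s^{-3}$. There are at most $3s$ trials. At a cost of $3s^{-2}$ in the error probability, we may therefore analyze the process in which each trial tests $YZ=I$ exactly. By Lemma~\ref{lem:identity}, this process outputs $AX_0A$ unless it aborts.

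We claim that no value of $X_i$ is too likely: for every fixed matrix $Z$,
\begin{equation}\label{eq:spread}
\Pr[X_i\text{ is defined and equals }Z]\le s^i\,q^{-m^2}.
\end{equation}
This holds for $i=0$ because $X_0$ is uniform. For $i\ge1$, think of all $s$ perturbations of round $i$ as sampled in advance, independently of the earlier rounds. If $X_i=Z$, then $Z$ is invertible and $X_{i-1}=A+L-Z^{-1}$ for one of these perturbations $L$. By induction, each of these $s$ events has probability at most $s^{i-1}q^{-m^2}$, which proves~\eqref{eq:spread}.

By~\eqref{eq:spread} and Lemma~\ref{lem:bad}, the probability of entering round $i$ with $A-X_{i-1}$ bad is at most $s^{i-1}s^{-4}\le s^{-2}$. Conditional on any value of $A-X_{i-1}$ that is not bad, the round aborts with probability at most $(1-\eps/8)^s\le e^{-5}$. The total error probability is thus at most
\[
3s^{-2}+3\bigl(s^{-2}+e^{-5}\bigr)<0.03.\qedhere
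\]
\end{proof}

\subsection{Multiplying arbitrary matrices}\label{subsec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $B,C\in\F_q^{n\times n}$, let
\[
A=\begin{pmatrix}I&C\\0&-I\end{pmatrix},\qquad
D=\begin{pmatrix}B&0\\0&0\end{pmatrix}.
\]
In every characteristic,
\[
A^2=I,\qquad ADA=\begin{pmatrix}B&BC\\0&0\end{pmatrix}.
\]
Sample a uniform $R\in\F_q^{m\times m}$, and apply Proposition~\ref{prop:conjugate} once with $X_0=D+R$ and once with $X_0=R$. Each of these matrices is uniform, so both outputs are correct with probability at least $0.94$. In that case their difference is $ADA$, whose upper-right block is $BC$. Taking the majority answer of $O(\log n)$ independent repetitions makes the error probability inverse-polynomial in $n$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

\paragraph{The logarithmic term.}
For constant success probability, our reduction makes $O(1/\eps)$ calls to the inverter and spends $O(n^2\log(2/\eps))$ further operations per call. When the average-case algorithm is itself a multiplier, Couteau, Melissaris, and Sajith~\cite{CMS26} achieve total time $O((T+n^2)/\eps)$ using a random walk. We chose independent trials for their shorter analysis, and have not determined whether a walk gives the same bound here.

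\paragraph{Problems with short outputs.}
Each of our rounds builds its query from the entire answer to the previous one. The method therefore does not apply as it stands to the determinant, to rank, or to a single linear system. The reductions for these problems in~\cite{VZ26,Zam26} rely on cryptographic assumptions, and we leave open the question, raised in~\cite{Zam26}, of removing them.

\end{document}
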